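\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\res}{Res}
\DeclareMathOperator{\ind}{Ind}
\DeclareMathOperator{\ten}{Ten}
\DeclareMathOperator{\Indinf}{Indinf}
\DeclareMathOperator{\Teninf}{Teninf}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}

\begin{document}

\title[The Bouc Homomorphism and the Dade Group]{The Kernel of the Bouc Homomorphism and the Structure of the Dade Group of a Finite Group}
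\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group and $k$ an algebraically closed field of characteristic $p>0$. Gelvin and Yal\c{c}\i n proved that the dimension functions of $k$-oriented real representations lie in the kernel of the Bouc homomorphism $\Psi_G:C(G,p)\to D^\Omega(G)$. We determine this kernel. For odd $p$, we express the value of $\Psi_G$ on any Borel-Smith function as an explicit product of linear characters of the Sylow normalizer. The kernel turns out to be larger, in general, than the group of oriented Artin-Borel-Smith functions. This gives a negative answer to a question of Gelvin and Yal\c{c}\i n and corrects a statement in the literature. We then determine the Dade group $D(G)$, and its subgroup $D^\Omega(G)$, for every finite group and every prime. For $p=2$ the answer is given in terms of Frobenius-Schur indicators.
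\end{abstract}

\maketitle

\section{Introduction}

Fix a finite group $G$, an algebraically closed field $k$ of characteristic $p>0$, and a Sylow $p$-subgroup $S$ of $G$ with normalizer $N$. The Dade group $D(S)$ classifies the indecomposable endo-permutation $kS$-modules with vertex $S$. Its structure was determined by Bouc \cite{Bouc-Dade}. Lassueur \cite{Lassueur} defined a Dade group $D(G)$ for arbitrary $G$ and obtained an exact sequence
\begin{equation}\label{eqn:Lassueur}
0\to X(N)\xrightarrow{\ \Gamma\ } D(G)\xrightarrow{\res^G_S} D(S)^{G}\to 0.
\end{equation}
Here $X(N)=\Hom(N,k^\times)$, the map $\Gamma$ is the Green correspondence, and $D(S)^G$ is the group of $G$-stable elements. The image of $\Gamma$ is denoted by $\Upsilon(G)$. The torsion-free rank of $D(G)$ is the number $n(G)$ of conjugacy classes of noncyclic $p$-subgroups of $G$ (see \cite{Urfer}, \cite{LM}). To determine $D(G)$, it remains to find the torsion in $D(S)^G$ and to solve the extension problem in (\ref{eqn:Lassueur}).

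Gelvin and Yal\c{c}\i n \cite{GY} studied the subgroup $D^\Omega(G)$ generated by relative syzygies. They showed that it is the image of a homomorphism
$$\Psi_G:C(G,p)\to D^\Omega(G),$$
the \emph{Bouc homomorphism}, where $C(G,p)$ is the group of conjugation invariant integer-valued functions on the $p$-subgroups of $G$. Their main theorem says that $\Psi_G$ vanishes on the dimension functions of $k$-oriented real representations. They identified these functions with the group $C_{ba^+}(G,p)$ of oriented Artin-Borel-Smith functions, and deduced that
$$C_{ba^+}(G,p)\subseteq\ker\Psi_G\subseteq C_b(G,p),$$
where $C_b(G,p)$ is the group of Borel-Smith functions. The three groups coincide for $p=2$. For odd $p$, they asked whether the first inclusion is always an equality. An affirmative answer is stated as a theorem by Miller in \cite{Miller}.

We show that the answer is negative for every odd prime, and we find the kernel by computing $\Psi_G$ on all of $C_b(G,p)$. Let $\cC$ be a set of representatives for the conjugacy classes of nontrivial cyclic $p$-subgroups of $G$. For $a\in\FF_p^\times$, let $\hat a\in\ZZ_p^\times$ be the $(p-1)$-st root of unity lifting $a$. The rule $y\mapsto y^{\hat a}$ defines a free action of $\FF_p^\times$ on the nontrivial elements of any $p$-group.

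\begin{definition}\label{def:Tau}
Let $p$ be odd and $K\in\cC$. Let $Y_K$ be the set of elements of $S$ that generate a $G$-conjugate of $K$, and let $y_1,\dots,y_m$ represent the $\FF_p^\times$-orbits on $Y_K$. For $g\in N$, write $gy_ig^{-1}=y_{\sigma(i)}^{\hat a_i}$. The \emph{orientation character} of $K$ is
$$\tau_K:N\to\FF_p^\times\subseteq k^\times,\qquad \tau_K(g)=a_1a_2\cdots a_m.$$
For $f\in C_b(G,p)$ we put $a_K(f)=\frac12\bigl(f(\Phi(K))-f(K)\bigr)\in\ZZ$, where $\Phi(K)$ is the subgroup of index $p$ in $K$.
\end{definition}

\begin{theorem}\label{thm:Main}
Let $p$ be odd. For every $f\in C_b(G,p)$ we have
$$\Psi_G(f)=\Gamma\Bigl(\prod_{K\in\cC}\tau_K^{\,a_K(f)}\Bigr).$$
Hence $\ker\Psi_G$ consists of the Borel-Smith functions $f$ with $\prod_K\tau_K^{a_K(f)}=1$.
\end{theorem}

We prove this in Section \ref{sect:Kernel}. It allows us to measure the gap between $C_{ba^+}(G,p)$ and the kernel. Let $e_K$ be the order of the group of automorphisms that $N_G(K)$ induces on $K/\Phi(K)$.

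\begin{corollary}\label{cor:Gap}
Let $p$ be odd. Then $\tau_K^{e_K}=1$ for all $K\in\cC$, and
$$\ker\Psi_G/C_{ba^+}(G,p)\cong\ker\Bigl(\bigoplus_{K\in\cC}\ZZ/e_K\to X(N),\ \ (m_K)\mapsto\prod_K\tau_K^{m_K}\Bigr).$$
\end{corollary}

This quotient is nonzero for $G=(C_p\times C_p)\rtimes C_2$, with $C_2$ acting by inversion. The failure of equality for this group can be checked by hand (Example \ref{ex:Counter}). The example concerns only the statement about $\ker\Psi_G$ in \cite{Miller}, not the classification of endotrivial complexes given there. We also show that $C_{ba^+}(G,p)$ consists exactly of the functions that lie in the kernel after restriction to every subgroup (Proposition \ref{pro:Restriction}).

The second aim of the paper is to determine $D(G)$. Lassueur \cite[Sect.~12]{Lassueur} proved that $D(G)=D^\Omega(G)+\Upsilon(G)$ for several classes of groups. For odd $p$, this equality follows in general from a recent lifting theorem of Huang \cite{Huang}, recalled in Proposition \ref{pro:Huang}. Theorem \ref{thm:Main} supplies the relations among these generators.

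\begin{theorem}\label{thm:Odd}
Let $p$ be odd. Then $D(G)\cong\ZZ^{n(G)}\oplus D_t(G)$, where the torsion subgroup $D_t(G)$ is obtained from $\Upsilon(G)\cong X(N)$ by adjoining elements $t_K$, $K\in\cC$, subject only to the relations
$$2t_K=\Gamma(\tau_K).$$
Moreover:
\begin{enumerate}
\item $D^\Omega(G)\cong\ZZ^{n(G)}\oplus\ZZ^{\cC}/2I$, where $I=\{(m_K)\in\ZZ^{\cC}\mid\prod_K\tau_K^{m_K}=1\}$.
\item $D(G)/D^\Omega(G)\cong X(N)/\langle\tau_K\mid K\in\cC\rangle$.
\item The sequence (\ref{eqn:Lassueur}) splits if and only if every $\tau_K$ is a square in $X(N)$.
\end{enumerate}
\end{theorem}

For $p=2$ the extension (\ref{eqn:Lassueur}) splits, and the difficulty lies in the group of stable elements. Let $\nu$ denote the Frobenius-Schur indicator. A \emph{Galois sum} of $S$ is the sum $\xi$ of the members of a Galois orbit of irreducible complex characters of $S$, and $\nu(\xi)$ is their common indicator. Consider the matrix over $\FF_2$ with entries $\langle\res^G_S\chi,\xi\rangle$, where $\chi$ runs over the irreducible characters of $G$ and $\xi$ over the Galois sums of $S$. Let $r(G)$ be the rank of the submatrix formed by the columns with $\nu(\xi)\neq1$. Let $h(G)$ be the rank of the submatrix with $\nu(\chi)=\nu(\xi)=-1$.

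\begin{theorem}\label{thm:Two}
Let $p=2$. Then
\begin{align*}
D(G)&\cong X(N)\oplus\ZZ^{n(G)}\oplus(\ZZ/4)^{h(G)}\oplus(\ZZ/2)^{r(G)},\\
D^\Omega(G)&\cong\ZZ^{n(G)}\oplus(\ZZ/4)^{h(G)}\oplus(\ZZ/2)^{r(G)-h(G)},
\end{align*}
and $D(G)/(D^\Omega(G)+\Upsilon(G))\cong(\ZZ/2)^{h(G)}$. The equality $D(G)=D^\Omega(G)+\Upsilon(G)$ holds if and only if every rational-valued character of $G$ restricts to the character of a $\QQ S$-module.
\end{theorem}

Theorems \ref{thm:Odd} and \ref{thm:Two} are proved in Sections \ref{sect:Odd} and \ref{sect:Two}. They extend Bouc's structure theorem, on which their proofs rely, from $p$-groups to all finite groups.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Dade groups and superclass functions}\label{sect:Prelim}

In this section we fix notation and state the results that we quote. Modules and $G$-sets are finite dimensional and finite, respectively, and a \emph{component} of a module is an indecomposable direct summand.

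A $kG$-module $M$ is a \emph{capped Dade module} if $M^*\otimes M\cong k^m\oplus W$, where $m\geq1$ and $W$ is a $p$-permutation module with no component of vertex $S$. The components of $M$ with vertex $S$ are then all isomorphic, and any of them is called the \emph{cap} of $M$. The group $D(G)$ consists of the capped Dade modules under tensor product, where modules with isomorphic caps are identified \cite[Sects.~2, 3]{GY}.

For a nonempty $G$-set $X$, let $\Delta(X)$ be the kernel of the augmentation $kX\to k$. If $X^S=\emptyset$, then $\Delta(X)$ is a capped Dade module, whose class is denoted by $\Omega_X$. Otherwise one sets $\Omega_X=0$. The function $\omega_X\in C(G,p)$ takes the value $1$ at $P$ if $X^P\neq\emptyset$, and $0$ otherwise.

\begin{definition}\label{def:BS}
A function $f\in C(G,p)$ is a \emph{Borel-Smith function} if the following hold for all $L\trianglelefteq U\leq S$.
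\begin{enumerate}
\item If $p$ is odd and $U/L\cong C_p$, then $f(L)-f(U)$ is even.
\item If $U/L\cong C_p\times C_p$ has subgroups $U_0/L,\dots,U_p/L$ of order $p$, then $\sum_if(U_i)=f(L)+pf(U)$.
\item If $p=2$, $U/L$ is $C_4$ or $Q_8$, and $U_0/L$ has order $2$, then $f(L)-f(U_0)$ is divisible by $2$ or $4$, respectively.
\end{enumerate}
We write $C_0(G,p)$ for the group of functions satisfying (2). For a $p$-group $P$ we abbreviate to $C_b(P)\subseteq C_0(P)\subseteq C(P)$.
\end{definition}

\begin{theorem}\label{thm:Quoted}\
\begin{enumerate}
\item \cite[Thm.~1.4, Lem.~6.3]{GY} We have $\Psi_G(\omega_X)=\Omega_X$ for every $X$. If $\cH$ is a set of $p$-subgroups closed under conjugation and taking subgroups, then the functions $\omega_{G/P}$, with $P\in\cH$ up to conjugacy, form a basis of the group of functions that vanish outside $\cH$.
\item \cite[Lem.~6.1, Thm.~7.3]{Lassueur} The sequence (\ref{eqn:Lassueur}) is exact. For $S\leq H\leq G$, restriction gives a homomorphism $D(G)\to D(H)$. For $H=N$ it is injective and sends $\Gamma(\chi)$ to $[\chi]$.
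\item \cite[Cor.~1.7]{GY} If $p=2$, then $\ker\Psi_G=C_b(G,2)$.
\item \cite[Thm.~1.2]{BY} There is an exact sequence of $p$-biset functors $0\to C_b\to C\xrightarrow{\Psi}D^\Omega\to0$.
\item \cite{DH}, \cite[III.5]{tomDieck} For a $p$-group $P$, the group $C_b(P)$ is generated by the dimension functions $Q\mapsto\dim V^Q$ of the real representations $V$ of $P$.
\item \cite[Thm.~7.7]{Bouc-Dade} If $p$ is odd and $P$ is a $p$-group, then $D(P)=D^\Omega(P)$.
\end{enumerate}
\end{theorem}

By (1), the restriction maps in (2) commute with the Bouc homomorphisms. It then follows from (2) and (4) that
\begin{equation}\label{eqn:Upsilon}
\Psi_G(f)\in\Upsilon(G)\iff f\in C_b(G,p).
\end{equation}

A short exact sequence of $kG$-modules is \emph{$X$-split} if it splits after tensoring with $kX$. A module is \emph{$X$-projective} if it is a summand of $kX\otimes M$ for some $M$. The sequence $0\to\Delta(X)\to kX\to k\to0$ is $X$-split, so the relative Schanuel lemma \cite[Prop.~2.3.1]{Bouc-Tensor} gives the following.

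\begin{lemma}\label{lem:Schanuel}
If $0\to M'\to M\to M''\to0$ is $X$-split and $M$ is $X$-projective, then $M'\oplus(kX\otimes M'')\cong M\oplus(\Delta(X)\otimes M'')$.
\end{lemma}

\section{Stable elements}\label{sect:Stable}

In this section $p$ is arbitrary. We describe the Borel-Smith functions after inverting $p$, and the stable elements after localizing at $p$.

Put $\Lambda=\ZZ[1/p]$, and let $\mu$ be the M\"obius function of the subgroup lattice. For a $p$-subgroup $P$ define
$$b_P(f)=\begin{cases}f(1)&\text{if }P=1,\\ f(\Phi(P))-f(P)&\text{if }P\neq1\text{ is cyclic},\\ \sum_{Q\leq P}\mu(Q,P)\,|Q|\,f(Q)&\text{if }P\text{ is noncyclic}.\end{cases}$$
The next lemma is a coordinate form of \cite[Lem.~3.6]{Huang}.

\begin{lemma}\label{lem:Coordinates}
The functions $b_P$, with $P$ taken up to conjugacy, give an isomorphism $\Lambda\otimes C(G,p)\to\bigoplus_P\Lambda$. The submodule $\Lambda\otimes C_0(G,p)$ is defined by the equations $b_P=0$ for $P$ noncyclic. Inside it, $\Lambda\otimes C_b(G,p)$ is defined by the conditions $b_K\in2\Lambda$ for $K\in\cC$. In particular $C(G,p)/C_0(G,p)\cong\ZZ^{n(G)}$.
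\end{lemma}

\begin{proof}
The system $(b_P)$ is triangular in the values $f(P)$, with units of $\Lambda$ on the diagonal. This gives the isomorphism.

For every $p$-subgroup $P$ put $m_P=\sum_{Q\leq P}\mu(Q,P)|Q|f(Q)$, so that $|P|f(P)=\sum_{Q\leq P}m_Q$. Suppose that $m_Q=0$ for all noncyclic $Q$. In the situation of Definition \ref{def:BS}(2), a cyclic subgroup of $U$ lies either in $L$ or in exactly one $U_i$. Hence
$$\sum_i|U_i|f(U_i)=|U|f(U)+p|L|f(L),$$
which is condition (2). Conversely, let $f$ satisfy (2). Let $f'$ agree with $f$ on cyclic subgroups and have $b_P(f')=0$ for noncyclic $P$. Then $f-f'$ satisfies (2) and vanishes on cyclic subgroups. Every noncyclic $p$-group maps onto $C_p\times C_p$, so $f=f'$ by induction on the order of the subgroup.

For $p=2$, condition (3) disappears over $\Lambda$, and $2\Lambda=\Lambda$. For odd $p$, condition (1) says that $f$ is constant modulo $2$. If this holds on cyclic subgroups, then it holds everywhere, by (2) and induction. Finally, $C(G,p)/C_0(G,p)$ is torsion free, and its rank is $n(G)$ by the above.
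\end{proof}

Let $F$ be a $p$-biset functor, or let $F=D$. In either case, the bisets that are free on both sides act on $F$, compatibly with composition; for $D$, induction means tensor induction \cite{BT}. An element $x\in F(S)$ is \emph{stable} if, whenever $P$ and $gPg^{-1}$ lie in $S$ with $g\in G$, the inclusion and the conjugation map $P\to S$ pull $x$ back to the same element. We write $F(S)^G$ for the group of stable elements. For example $C(S)^G=C(G,p)$.

Let $\beta$ be the endomorphism of $F(S)$ induced by the $(S,S)$-biset $G$. The following is standard (cf.\ \cite[Prop.~2.6]{RY}).

\begin{lemma}\label{lem:Transfer}
We have $\beta F(S)\subseteq F(S)^G$, with equality after localization at $p$.
\end{lemma}

\begin{proof}
Left multiplication by $g$ is an isomorphism between the two $(P,S)$-biset structures on $G$ given by inclusion and by conjugation. So $\beta x$ is always stable.

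The Burnside ring of $S$ acts on $F(S)$, with $S/Q$ acting as $\ind_Q^S\res^S_Q$. By the double coset formula, $\beta$ acts on stable elements as the $S$-set $G/S$. All marks of this $S$-set are congruent to $|G:S|$ modulo $p$. It is therefore a root of an integer polynomial with constant term prime to $p$, and $\beta$ is invertible on $F(S)^G_{(p)}$.
\end{proof}

\begin{proposition}[Huang {\cite[Prop.~3.8]{Huang}}]\label{pro:Huang}
The map $\Psi_S:C(G,p)\to D^\Omega(S)^G$ is surjective.
\end{proposition}

\begin{proof}
We recall the argument. As $\Psi_S$ commutes with $\beta$, Lemma \ref{lem:Transfer} gives surjectivity after localization at $p$. It remains to prove surjectivity over $\Lambda$.

Suppose that $f\in C(S)$ and $\Psi_S(f)$ is stable. If $P$ and $P'=gPg^{-1}$ lie in $S$, then $Q\mapsto f(Q)-f(gQg^{-1})$ belongs to $C_b(P)$ by Theorem \ref{thm:Quoted}(4). Thus $b_P(f)=b_{P'}(f)$ if $P$ is noncyclic, and $b_P(f)-b_{P'}(f)\in2\Lambda$ if $P$ is cyclic. By Lemma \ref{lem:Coordinates}, there is $f'\in\Lambda\otimes C(G,p)$ that has the same coordinates as $f$ at one subgroup of $S$ from each $G$-conjugacy class. The same lemma, applied to $S$, shows that $f-f'\in\Lambda\otimes C_b(S)$.
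\end{proof}

\section{Orientation characters}\label{sect:Orientation}

In this section $p$ is odd. We put Definition \ref{def:Tau} in a more general setting and prove the multiplicativity property on which our induction rests.

Let $H$ be a finite group, and let $Y$ be a finite set with commuting actions of $H$ and $\FF_p^\times$, the second action being free. Let $w:Y\to\ZZ$ be invariant under both. Choose representatives $y_1,\dots,y_m$ for the $\FF_p^\times$-orbits. For $g\in H$ write $gy_i=a_iy_{\sigma(i)}$, and put
$$\tau(Y,w)(g)=\prod_ia_i^{w(y_i)}\in\FF_p^\times.$$
Replacing each $y_i$ by $c_iy_i$ replaces $a_i$ by $a_ic_ic_{\sigma(i)}^{-1}$, which leaves the product unchanged. Computing $gg'y_i$ in two steps shows that $\tau(Y,w)$ is a homomorphism $H\to\FF_p^\times$. It takes disjoint unions of sets and sums of functions to products, and it depends only on $w$ modulo $p-1$. In this notation $\tau_K=\tau(Y_K,1)$.

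\begin{lemma}\label{lem:Push}
Let $\pi:Y\to Y'$ be an equivariant map of such sets, and put $\pi_*w(y')=\sum_{\pi(y)=y'}w(y)$. Then $\tau(Y,w)=\tau(Y',\pi_*w)$.
\end{lemma}

\begin{proof}
Choose representatives in $Y'$, and use all their preimages as representatives in $Y$. The scalar attached to a representative $y\in Y$ is then the scalar attached to $\pi(y)$.
\end{proof}

\begin{definition}
Let $H$ act on a $p$-group $P$ by automorphisms, and let $f\in C_b(P)$ be $H$-invariant. For $1\neq x\in P$ put $w_f(x)=\frac12\bigl(f(\langle x^p\rangle)-f(\langle x\rangle)\bigr)$, and define
$$\theta_P(f)=\tau(P-\{1\},w_f)\in\Hom(H,\FF_p^\times).$$
\end{definition}

Since $S-\{1\}$ is the disjoint union of the sets $Y_K$, taking $H=N$ gives
\begin{equation}\label{eqn:Theta}
\theta_S(f)=\prod_{K\in\cC}\tau_K^{\,a_K(f)}\qquad\text{for }f\in C_b(G,p).
\end{equation}

\begin{proposition}\label{pro:Multiplicative}
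Let $Z$ be an $H$-invariant normal subgroup of $P$, and define $\bar f\in C_b(P/Z)$ by $\bar f(Q/Z)=f(Q)$. Then $\theta_P(f)=\theta_Z(f)\,\theta_{P/Z}(\bar f)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:Push} to the projection $P-Z\to(P/Z)-\{1\}$. It suffices to prove that
\begin{equation}\label{eqn:Congruence}
\sum_{z\in Z}w_f(xz)\equiv w_{\bar f}(xZ)\pmod{p-1}\qquad\text{for }x\in P-Z.
\end{equation}
This statement does not involve $H$. If $Z\neq1$, then $Z$ contains a central subgroup $Z_0$ of $P$ of order $p$, and (\ref{eqn:Congruence}) follows from the statements for $Z_0\trianglelefteq P$ and $Z/Z_0\trianglelefteq P/Z_0$. By induction we may therefore assume that $Z$ is central of order $p$.

Suppose first that $Z\leq\langle x\rangle$. Then $Z\leq\langle x^p\rangle$, and every $xz$ generates $\langle x\rangle$. The left side of (\ref{eqn:Congruence}) is $p\,w_f(x)$ and the right side is $w_f(x)$, so the congruence holds.

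Otherwise put $U=\langle x\rangle\times Z$ and $L=\langle x^p\rangle$. Then $U/L\cong C_p\times C_p$, and the intermediate subgroups are $LZ$ and the $p$ subgroups $\langle xz\rangle$. By Definition \ref{def:BS}(2),
\begin{align*}
2\sum_{z\in Z}w_f(xz)&=pf(L)-\sum_{z\in Z}f(\langle xz\rangle)\\
&=\bigl(f(LZ)-f(U)\bigr)+(p-1)\bigl(f(L)-f(U)\bigr).
\end{align*}
The first term is $2w_{\bar f}(xZ)$, and $f(L)-f(U)$ is even. This proves (\ref{eqn:Congruence}).
\end{proof}

\section{The kernel of the Bouc homomorphism}\label{sect:Kernel}

We continue to assume that $p$ is odd. We first prove Theorem \ref{thm:Main} for a normal elementary abelian Sylow subgroup. The passage from a complex to a sum of relative syzygies follows the method used for Moore spaces in \cite{Yalcin} and \cite[Sect.~7]{GY}.

\begin{proposition}\label{pro:Elementary}
If $S$ is elementary abelian and normal in $G$, then $\Psi_G(f)=[\theta_S(f)]$ for all $f\in C_b(G,p)$.
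\end{proposition}

\begin{proof}
By Theorem \ref{thm:Quoted}(5), the group $C_b(S)$ has a basis consisting of the constant function $1$ and the functions $2\omega_{S/M}$ with $|S:M|=p$. The group $G$ permutes this basis, and both sides of the formula are trivial on constant functions. So we may assume that there is a $G$-orbit $\cO$ of maximal subgroups of $S$ such that
$$f(P)=2\,\bigl|\{M\in\cO\mid P\leq M\}\bigr|.$$
Put $n=|\cO|$ and $Y'=\coprod_{M\in\cO}\bigl(S/M-\{1\}\bigr)$. We show that both sides are given by the character $\tau(Y',1)$.

Let $Y=\{(M,x)\mid M\in\cO,\ x\in S-M\}$. The fibre of the projection $Y\to S-\{1\}$ over $x$ has $w_f(x)$ elements. The fibres of $Y\to Y'$ have $|S|/p\equiv1\pmod{p-1}$ elements. By Lemma \ref{lem:Push},
$$\theta_S(f)=\tau(Y,1)=\tau(Y',1).$$

To compute $\Psi_G(f)$, fix $M\in\cO$ and write $N_G(M)=S\rtimes E$. Let $\alpha:N_G(M)\to\FF_p^\times$ describe the conjugation action on $S/M$. The module $W=k[N_G(M)/ME]$ is the projective cover of $k$ over $N_G(M)/M$. It can be identified with $k[S/M]$, on which $E$ acts by conjugation. Its socle is $k$. The head of its radical is $\alpha$, because $u^a-1\equiv a(u-1)$ modulo the square of the radical for $u\in S/M$. Hence there is a complex
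$$C^M:\quad W\otimes\alpha\to W\to k$$
in degrees $2,1,0$, whose only homology is $\alpha$ in degree $2$.

Let $C$ be the complex of $kG$-modules obtained from $C^M$ by tensor induction \cite[Sect.~4.1]{Benson}. Its restriction to $S$ is the tensor product of the conjugate complexes $C^{M'}$, $M'\in\cO$, and $C_0=k$. By the K\"unneth formula its homology is concentrated in degree $2n$. Since the homology of $C^M$ is in even degree, permuting the factors introduces no signs there, and $H_{2n}(C)\cong\ten_{N_G(M)}^G\alpha$.

Let $g_1,\dots,g_n$ be left coset representatives for $N_G(M)$, and write $gg_i=g_{\sigma(i)}h_i$. Then $g$ acts on $H_{2n}(C)$ by $\prod_i\alpha(h_i)$. Taking the conjugates $g_iug_i^{-1}$ of a generator $u$ of $S/M$ as representatives in $Y'$, we see that $H_{2n}(C)\cong\tau(Y',1)$.

For $1\leq i\leq2n$, let $X_i$ be the disjoint union of the $G$-sets $G/P$ over all $P\leq S$ with $f(P)\geq i$. Then $X_i\neq\emptyset$ and $X_i^S=\emptyset$. Since $f$ is decreasing, $f=\sum_i\omega_{X_i}$. Let $Z_i$ be the module of $i$-cycles of $C$. We claim that the exact sequence
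\begin{equation}\label{eqn:Cycles}
0\to Z_i\to C_i\to Z_{i-1}\to0
\end{equation}
is $X_i$-split with $X_i$-projective middle term.

The module $\res^G_SC_i$ is a direct sum of modules $\bigotimes_{M'\in\cO'}k[S/M']$, where $\cO'\subseteq\cO$ and $2|\cO'|\geq i$. Each of these is a sum of copies of $k[S/P]$, where $P=\bigcap_{M'\in\cO'}M'$ satisfies $f(P)\geq i$. As $C_i$ is a summand of $\ind_S^G\res^G_SC_i$, it is $X_i$-projective.

Now let $P\leq S$ satisfy $f(P)\geq i$. If $P\leq M'$, then $P$ acts trivially on $C^{M'}$. So over $P$ this complex is the direct sum of a contractible complex and a copy of $k$ in degree $2$. It follows that $\res^G_PC$ is the direct sum of a contractible complex and a complex concentrated in degrees $\geq f(P)\geq i$. Therefore (\ref{eqn:Cycles}) splits over $P$, and hence after tensoring with $k[G/P]$. The claim is proved.

An $X_i$-projective module has no component with vertex $S$. By Lemma \ref{lem:Schanuel}, the modules $Z_i$ and $\Delta(X_i)\otimes Z_{i-1}$ thus have the same components with vertex $S$. The modules without such components form a tensor ideal, so by induction the same is true of $Z_{2n}=H_{2n}(C)$ and $\bigotimes_i\Delta(X_i)$. We conclude that $\Psi_G(f)=\sum_i\Omega_{X_i}=[\tau(Y',1)]$.
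\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
By (\ref{eqn:Theta}) we must show that $\Psi_G(f)=\Gamma(\theta_S(f))$. The description of the kernel then follows from (\ref{eqn:Upsilon}). By Theorem \ref{thm:Quoted}(2) we may replace $G$ by $N$, so that $G=S\rtimes E$ for a $p'$-group $E$. We use induction on $|S|$. By Proposition \ref{pro:Elementary}, we may assume that $Z=\Phi(S)$ is nontrivial.

Write $f=f_1+f_2$, where $f_1(P)=f(PZ)$. The function $f_1$ is the inflation of $\bar f\in C_b(G/Z,p)$, so $f_1$ and $f_2$ are Borel-Smith functions. Inflation from $G/Z$ preserves capped Dade modules. It takes $\omega_X$ and $\Omega_X$ to the corresponding elements for the inflated $G$-set, so it commutes with the Bouc homomorphisms. By Proposition \ref{pro:Elementary},
$$\Psi_G(f_1)=[\theta_{S/Z}(\bar f)].$$

The function $f_2$ vanishes on the subgroups containing $Z$. By Theorem \ref{thm:Quoted}(1) we can write $f_2=\sum_Pn_P\,\omega_{G/P}$, where no $P$ in the sum contains $Z$. Put
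$$V=\bigotimes_P\Delta(G/P)^{\otimes n_P},$$
where negative powers mean powers of the dual. Then $[V]=\Psi_G(f_2)$. By (\ref{eqn:Upsilon}), the cap of $V$ is a one-dimensional module $\chi$.

Consider $H=ZE$, whose Sylow $p$-subgroup is $Z$. As $Z$ is normal in $G$, we have $(G/P)^Z=\emptyset$ for each $P$ in the sum. Hence $\res^G_H\Delta(G/P)$ is a capped Dade $kH$-module of class $\Psi_H(\res^G_H\omega_{G/P})$. So $\res^G_HV$ is a capped Dade module of class $\Psi_H(\res^G_Hf_2)$. Its cap is its one-dimensional summand $\res^G_H\chi$.

By induction, $\chi$ agrees with $\theta_Z(f_2)$ on $H$. Since $f_1$ is constant on the subgroups of $Z$, we have $\theta_Z(f_2)=\theta_Z(f)$. The characters $\chi$ and $\theta_Z(f)$ of $G$ agree on $E$ and are trivial on $S$, so they are equal. Proposition \ref{pro:Multiplicative} now gives
$$\Psi_G(f)=[\theta_{S/Z}(\bar f)]+[\theta_Z(f)]=[\theta_S(f)].\qedhere$$
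\end{proof}

We next compare the kernel with $C_{ba^+}(G,p)$. The oriented Artin condition \cite[Def.~9.6]{GY} requires that $f(\Phi(K))\equiv f(K)\pmod{2q^t}$ whenever $K\in\cC$, $q\neq p$ is a prime, and some $q$-element of $N_G(K)$ induces an automorphism of order $q^t$ on $K/\Phi(K)$. Taking all $q$ together, we get
\begin{equation}\label{eqn:Artin}
C_{ba^+}(G,p)=\{f\in C_b(G,p)\mid e_K\text{ divides }a_K(f)\text{ for all }K\in\cC\}.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:Gap}]
Let $K=\langle x\rangle$, and let $B\leq\FF_p^\times$ be the group of order $e_K$ that $N_G(K)$ induces on $K/\Phi(K)$. Let $Y^0\subseteq Y_K$ consist of the elements that are $G$-conjugate to $x^j$ for some $j\equiv1\pmod p$. This set is $N$-invariant and meets every $\FF_p^\times$-orbit in $Y_K$. If both $y$ and $y^{\hat a}$ lie in $Y^0$, then $a\in B$. Choosing the representatives in $Y^0$ shows that $\tau_K$ takes values in $B$, so $\tau_K^{e_K}=1$.

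The integers $e_K$ are prime to $p$. By Lemma \ref{lem:Coordinates}, the map $(a_K):C_b(G,p)\to\bigoplus_K\ZZ/e_K$ is therefore surjective. Its kernel is $C_{ba^+}(G,p)$ by (\ref{eqn:Artin}). The result follows from Theorem \ref{thm:Main}.
\end{proof}

\begin{example}\label{ex:Counter}
Let $G=(C_p)^m\rtimes C_2$, with $C_2$ acting by inversion. Then $c=|\cC|=(p^m-1)/(p-1)$. For each $K$ we have $e_K=2$, and $\tau_K$ is the sign character. A Borel-Smith function lies in $\ker\Psi_G$ exactly when $\sum_Ka_K(f)$ is even, and it lies in $C_{ba^+}(G,p)$ exactly when every $a_K(f)$ is even. The index of $C_{ba^+}(G,p)$ in $\ker\Psi_G$ is thus $2^{c-1}$.

For $m=2$ the strict inclusion can be seen without Theorem \ref{thm:Main}. Let $K_1\neq K_2$ be subgroups of order $p$. Each $G/K_i$ is dihedral of order $2p$, and the second syzygy of its trivial module is the sign module. By inflation, $2\Omega_{G/K_1}=[\mathrm{sgn}]=2\Omega_{G/K_2}$. Hence
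$$f=2\omega_{G/K_1}-2\omega_{G/K_2}$$
lies in $\ker\Psi_G$. However $f(1)-f(K_1)=-2$, while the oriented Artin condition for $1\lhd K_1\lhd K_1\rtimes C_2$ requires this number to be divisible by $4$.
\end{example}

The oriented Artin condition does have an exact interpretation in terms of Bouc homomorphisms.

\begin{proposition}\label{pro:Restriction}
A function $f\in C(G,p)$ lies in $C_{ba^+}(G,p)$ if and only if $\Psi_H(\res^G_Hf)=0$ for every subgroup $H\leq G$.
\end{proposition}

\begin{proof}
The conditions defining $C_{ba^+}$ pass to subgroups, so one direction follows from Corollary \ref{cor:Gap}. For the converse, taking $H=G$ shows that $f\in C_b(G,p)$. Let $K\in\cC$. Choose a $p'$-element $g\in N_G(K)$ that acts on $K$ by $y\mapsto y^{\hat a}$, where $a$ has order $e_K$.

Let $L\leq K$ and $H=L\langle g\rangle$. For $1\neq K'\leq L$, the orientation character of $K'$ in $H$ takes the value $a^{|K'|/p}=a$ at $g$. Theorem \ref{thm:Main} for $H$ gives $a^{(f(1)-f(L))/2}=1$. Comparing the cases $L=K$ and $L=\Phi(K)$, we find that $e_K$ divides $a_K(f)$.
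\end{proof}

Whenever the quotient in Corollary \ref{cor:Gap} is nonzero, it follows that there is a subgroup $H$ for which no map $D^\Omega(G)\to D^\Omega(H)$ is compatible with restriction of superclass functions. So the restriction maps asked about in the introduction of \cite{GY} do not exist in general.

\section{The Dade group at odd primes}\label{sect:Odd}

In this section we combine Theorem \ref{thm:Main} with Proposition \ref{pro:Huang} to obtain a presentation of $D(G)$.

\begin{proposition}\label{pro:Presentation}
For odd $p$ there is an exact sequence
$$0\to C_b(G,p)\to C(G,p)\oplus X(N)\to D(G)\to0,$$
with maps $f\mapsto(f,\theta_S(f)^{-1})$ and $(f,\chi)\mapsto\Psi_G(f)+\Gamma(\chi)$.
\end{proposition}

\begin{proof}
The second map is surjective by Theorem \ref{thm:Quoted}(6), Proposition \ref{pro:Huang} and (\ref{eqn:Lassueur}). If $\Psi_G(f)+\Gamma(\chi)=0$, then $f\in C_b(G,p)$ by (\ref{eqn:Upsilon}). For such $f$, Theorem \ref{thm:Main} shows that the equation is equivalent to $\chi=\theta_S(f)^{-1}$.
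\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Odd}]
Let $D_0\leq D(G)$ be the image of $C_0(G,p)\oplus X(N)$. By Proposition \ref{pro:Presentation} and Lemma \ref{lem:Coordinates},
$$D(G)/D_0\cong C(G,p)/C_0(G,p)\cong\ZZ^{n(G)}.$$
Since $2C_0(G,p)\subseteq C_b(G,p)$, the group $D_0$ is finite of order prime to $p$. Thus $D_0=D_t(G)$, and this group is unchanged by tensoring with $\Lambda$.

By Lemma \ref{lem:Coordinates}, the module $\Lambda\otimes C_0(G,p)$ has a basis consisting of the constant function $1$ and functions $f_K$, $K\in\cC$, where $f_K(1)=0$ and $b_{K'}(f_K)=\delta_{K,K'}$. The functions $1$ and $2f_K$ form a basis of $\Lambda\otimes C_b(G,p)$. The $\Lambda$-linear extension of $\theta_S$ satisfies $\theta_S(1)=1$ and $\theta_S(2f_K)=\tau_K$.

Let $t_K\in D_0$ be the image of $f_K$. Then $D_0$ has the stated presentation as a $\Lambda$-module. The abelian group with the same presentation over $\ZZ$ has order $2^{|\cC|}|X(N)|$, which is prime to $p$, so it is also isomorphic to $D_0$.

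The image of $C_0(G,p)$ in $D^\Omega(G)$ is $\langle t_K\mid K\in\cC\rangle$, and the quotient of $D^\Omega(G)$ by this image is $\ZZ^{n(G)}$. The presentation shows that $\sum_Kn_Kt_K=0$ exactly when $(n_K)\in2I$. This proves (1). It also shows that $D^\Omega(G)\cap\Upsilon(G)$ is generated by the elements $\Gamma(\tau_K)$, which gives (2).

Finally, $D(G)/\Upsilon(G)\cong\ZZ^{n(G)}\oplus(\ZZ/2)^{\cC}$. So (\ref{eqn:Lassueur}) splits if and only if for each $K$ there is $\chi_K\in X(N)$ with $2(t_K-\Gamma(\chi_K))=0$. This equation says that $\tau_K=\chi_K^2$, which proves (3).
\end{proof}

\begin{example}
For the groups of Example \ref{ex:Counter}, with $m\geq1$, we get $D_t(G)\cong\ZZ/4\oplus(\ZZ/2)^{c-1}$ and $D(G)=D^\Omega(G)$. For $G=\Sigma_p$ there is one orientation character, and it generates $X(N)\cong\ZZ/(p-1)$. We recover the familiar isomorphism $D(\Sigma_p)\cong\ZZ/(2p-2)$.
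\end{example}

\section{The Dade group at the prime two}\label{sect:Two}

In this section $p=2$. We compute the stable elements in the torsion subgroup of $D^\Omega(S)$ and in the quotient $\overline D(S)=D(S)/D^\Omega(S)$, by comparing both with groups of characters.

Let $P$ be a $2$-group. We write $R_\CC(P)$ for its group of virtual characters, $\overline R_\QQ(P)$ for the subgroup of rational-valued ones, and $R_\QQ(P)$ for the subgroup generated by the characters of $\QQ P$-modules. All three are biset functors, and $\beta$ acts on $R_\CC(S)$ as $\res^G_S\ind_S^G$. For each Galois sum $\xi$, choose an irreducible constituent $\psi_\xi$. Put $m_\xi=2$ if $\nu(\xi)=-1$, and $m_\xi=1$ otherwise.

The Galois sums form a basis of $\overline R_\QQ(P)$. By the theorems of Roquette and Ritter-Segal \cite[Ch.~9]{Bouc-Book}, the characters $m_\xi\xi$ form a basis of $R_\QQ(P)$, and this group is generated by permutation characters. Consequently
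$$J(P)=\overline R_\QQ(P)/R_\QQ(P)$$
is an $\FF_2$-vector space with basis the Galois sums of indicator $-1$.

\begin{proposition}\label{pro:OmegaTorsion}
Let $A$ be the torsion subgroup of $D^\Omega(S)$. Then
$$A^G\cong(\ZZ/4)^{h(G)}\oplus(\ZZ/2)^{r(G)-h(G)}.$$
Moreover, the space $J(S)^G$ has dimension $h(G)$, and it is the image of $\overline R_\QQ(G)$ under restriction.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:Quoted}(4) and Lemma \ref{lem:Coordinates}, we have $A=C_0(S)/C_b(S)$. Consider the morphism of biset functors $d:R_\CC\to C$ given by $d(\chi)(Q)=\langle\res_Q\chi,1\rangle$. It takes the same value on Galois conjugate characters. So if $d_\xi=d(\psi_\xi)$, then
\begin{equation}\label{eqn:d}
d(\chi)=\sum_\xi\langle\chi,\xi\rangle\,d_\xi.
\end{equation}
By Theorem \ref{thm:Quoted}(5), the group $C_b(S)$ is generated by the $d_\xi$ with $\nu(\xi)=1$ and the $2d_\xi$ with $\nu(\xi)\neq1$. In particular the $d_\xi$ span $\QQ\otimes C_0(S)$.

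The value of a rational combination $\sum c_\xi d_\xi$ at $Q$ is $\langle\sum c_\xi\psi_\xi,\ind_Q^S1\rangle$. Permutation characters generate the lattice with basis $\{m_\xi\xi\}$. So the $d_\xi$ are linearly independent, and the combination is integer-valued exactly when every $m_\xi c_\xi$ is an integer. Thus $\{d_\xi/m_\xi\}$ is a basis of $C_0(S)$. The group $A$ is therefore a direct sum of cyclic groups indexed by the $\xi$, of order $1$, $2$ or $4$ according as $\nu(\xi)$ is $1$, $0$ or $-1$.

The subgroup $A[2]$ of elements killed by $2$ has basis $\{d_\xi\mid\nu(\xi)\neq1\}$, and it is the image of $R_\CC(S)$ under $d$. The subgroup $2A$ has basis $\{d_\xi\mid\nu(\xi)=-1\}$, and it is the image of the real-valued virtual characters. Now
\begin{equation}\label{eqn:Sandwich}
\beta R_\CC(S)\subseteq\res^G_SR_\CC(G)\subseteq R_\CC(S)^G,
\end{equation}
and the same inclusions hold for real-valued and for rational-valued virtual characters. By Lemma \ref{lem:Transfer}, $A[2]^G=\beta(A[2])$, so $A[2]^G$ is the image of $R_\CC(G)$. By (\ref{eqn:d}), its dimension is $r(G)$.

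In the same way, $2(A^G)=\beta(2A)$ is the image of the real-valued virtual characters of $G$. These are generated by the characters of real representations, which map to zero in $A$, and the irreducible characters of indicator $-1$. By (\ref{eqn:d}), the dimension of $\beta(2A)$ is $h(G)$. Since $4A=0$, the formula for $A^G$ follows.

Let $\xi,\xi'$ have indicator $-1$. In $2A$, the coefficient of $d_{\xi'}$ in $\beta d_\xi$ is $\langle\beta\psi_\xi,\xi'\rangle$. In $J(S)$, the coefficient of $\xi$ in $\beta\xi'$ is $\langle\psi_\xi,\beta\xi'\rangle$. These are equal by Frobenius reciprocity, so the matrices of $\beta$ on $2A$ and on $J(S)$ are transposes of each other. Hence $J(S)^G=\beta J(S)$ has dimension $h(G)$. The last assertion follows from (\ref{eqn:Sandwich}) for rational-valued characters.
\end{proof}

To treat $\overline D(S)$ we need the classification of endo-permutation modules for $2$-groups. For a generalized quaternion group $Q$, including $Q_8$, let $\xi_Q$ be the sum of its faithful irreducible characters. This is its only Galois sum of indicator $-1$.

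\begin{theorem}[\cite{CT}, {\cite[Sects.~8--10]{Bouc-Dade}}]\label{thm:Exotic}\
\begin{enumerate}
\item Let $Q$ be generalized quaternion. There is an endotrivial $kQ$-module of dimension $|Q|/2+1$ whose class $\eta_Q$ has order $2$. The class of an endotrivial $kQ$-module lies outside $D^\Omega(Q)$ if and only if its dimension is congruent to $|Q|/2\pm1$ modulo $|Q|$.
\item Let $P$ be a $2$-group, and let $\xi_1,\dots,\xi_m$ be its Galois sums of indicator $-1$. There are generalized quaternion sections $Q_1,\dots,Q_m$ of $P$, coming from a genetic basis, such that $\Indinf_{Q_i}^P$ maps the irreducible constituents of $\xi_{Q_i}$ bijectively to those of $\xi_i$, and
$$D(P)=D^\Omega(P)\oplus\bigoplus_{i=1}^m\bigl\langle\Teninf_{Q_i}^P\eta_{Q_i}\bigr\rangle,$$
where each of the last $m$ summands has order $2$.
\end{enumerate}
\end{theorem}

All bisets act on $D$ and preserve $D^\Omega$ \cite{BT}, \cite{Bouc-Tensor}. These actions are compatible with composition up to twists by powers of the Frobenius automorphism of $k$, and the twists commute with the biset operations \cite[Sect.~3]{BT}. A twist acts trivially on the group $\overline D(Q)$ of order $2$, hence on every $\overline D(P)$ by Theorem \ref{thm:Exotic}(2). So $\overline D$ is a biset functor.

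The next lemma is essentially contained in Bouc's description of this functor \cite[Sect.~10]{Bouc-Dade}. We derive it in the form that we need.

\begin{lemma}\label{lem:SameMatrix}
The isomorphism $\overline D(P)\to J(P)$ that sends $\Teninf_{Q_i}^P\eta_{Q_i}$ to $\xi_i$ commutes with the action of every $(P,P)$-biset.
\end{lemma}

\begin{proof}
For a generalized quaternion group $Q$, identify both $\overline D(Q)$ and $J(Q)$ with $\FF_2$. We claim that a biset between two such groups acts by the same scalar in the two functors.

A transitive biset is the composite of a deflation-restriction to some section, an isomorphism, and an induction-inflation. A section of $Q$ is either a generalized quaternion subgroup, or is cyclic or dihedral (we count $C_2\times C_2$ as dihedral). Both functors vanish on cyclic and dihedral groups. So it suffices to consider restriction and induction for a generalized quaternion subgroup $Q_0$ of index $2$ in $Q$.

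We have $\res\xi_Q=2\xi_{Q_0}$ and $\ind\xi_{Q_0}=\xi_Q$. So in $J$ restriction is zero and induction is nonzero. The class $\res\eta_Q$ is represented by an endotrivial module of dimension $|Q_0|+1$, so it vanishes in $\overline D(Q_0)$.

Let $V$ be the endotrivial module of dimension $|Q_0|/2+1$ representing $\eta_{Q_0}$. The module $\ten_{Q_0}^QV$ restricts to $V\otimes V$ on the centre of $Q$, which is the only nontrivial elementary abelian subgroup. It is therefore endotrivial. Since $|Q_0|\geq8$, its dimension satisfies
$$(|Q_0|/2+1)^2\equiv|Q|/2+1\pmod{|Q|}.$$
So its class in $\overline D(Q)$ is nonzero, and the claim is proved.

Let $u_i$ be the biset defining $\Indinf_{Q_i}^P$, and let $u_i^{\mathrm{op}}$ be its opposite. By Frobenius reciprocity, $u_j^{\mathrm{op}}u_i$ acts by $\delta_{ij}$ in $J$, hence also in $\overline D$. In both functors, the $(j,i)$ entry of the matrix of a $(P,P)$-biset $u$ is therefore the scalar by which $u_j^{\mathrm{op}}uu_i$ acts. These scalars agree by the claim.
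\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Two}]
By Theorem \ref{thm:Quoted}(3),(4) and Proposition \ref{pro:Huang}, restriction is an isomorphism $D^\Omega(G)\to D^\Omega(S)^G$. This group has rank $n(G)$ by Lemma \ref{lem:Coordinates}, and its torsion subgroup is $A^G$. Proposition \ref{pro:OmegaTorsion} gives the formula for $D^\Omega(G)$.

By Lemmas \ref{lem:Transfer} and \ref{lem:SameMatrix} and Proposition \ref{pro:OmegaTorsion}, the space $\overline D(S)^G=\beta\overline D(S)$ has dimension $h(G)$. By Theorem \ref{thm:Exotic}(2), every $y\in\overline D(S)$ lifts to an element $x\in D(S)$ with $2x=0$. Then $\beta x$ is a stable lift of $\beta y$ that is killed by $2$. Hence the map $D(S)^G\to\overline D(S)^G$ is a split surjection, and
$$D(S)^G\cong D^\Omega(S)^G\oplus(\ZZ/2)^{h(G)}.$$
The group $X(N)$ has odd order and $D(S)^G$ has no odd torsion, so (\ref{eqn:Lassueur}) splits. This gives the formula for $D(G)$.

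We also obtain $D(G)/(D^\Omega(G)+\Upsilon(G))\cong\overline D(S)^G\cong J(S)^G$. By Proposition \ref{pro:OmegaTorsion}, this group vanishes exactly when $\res^G_S\overline R_\QQ(G)\subseteq R_\QQ(S)$. That is the last assertion of the theorem.
\end{proof}

\begin{example}
If $G$ has no irreducible character of indicator $-1$, then $h(G)=0$ and $D(G)=D^\Omega(G)\oplus\Upsilon(G)$, whatever the sections of $S$ may be. For $G=\mathrm{SL}_2(3)$ we have $S=Q_8$, and the quaternionic character of degree $2$ of $G$ restricts to $\xi_S$. So $h(G)=r(G)=n(G)=1$, and
$$D(G)\cong\ZZ/3\oplus\ZZ\oplus\ZZ/4\oplus\ZZ/2.$$
\end{example}

\end{document}
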